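\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ddc}{\frac{\sqrt{-1}}{2\pi}\partial\overline{\partial}}

\title{On the Bergman kernel expansion and projective immersions of Ricci-flat K\"ahler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract}\quad
Loi, Salis and Zuddas conjectured that a Ricci-flat K\"ahler metric is flat if it is projectively induced, and also if the coefficient $a_{n+1}$ of its Bergman kernel expansion vanishes, where $n$ is the complex dimension. We study both conjectures. First, we compute the Rawnsley $\varepsilon$-function of the Ricci-flat cone over a compact Hermitian symmetric space in terms of the Hua polynomial. In rank at least two we find that $(-1)^ja_j>0$ for $2\le j\le n-1$ and $a_j=0$ for all $j\ge n$. This disproves the second conjecture in every dimension $n\ge3$. The determination of the signs also proves a conjecture of Wang, Yin, Zhang and Roos on Cartan-Hartogs domains. Second, we show that a non-flat Ricci-flat metric $g$ has at most a discrete set of projectively induced multiples $cg$. This proves the first conjecture for all stable-projectively induced metrics, with no assumption of symmetry or completeness.

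\smallskip
\noindent\textbf{Keywords}\quad Bergman kernels $\cdot$ Ricci-flat metrics $\cdot$ Hua polynomials $\cdot$ K\"ahler immersions

\noindent\textbf{Mathematics Subject Classification}\quad 32A25 $\cdot$ 32M15 $\cdot$ 32Q20 $\cdot$ 53C55

\section{Introduction}

The asymptotic expansion of the Bergman kernel, established by Catlin \cite{Cat} and Zelditch \cite{Zel}, attaches to a K\"ahler metric a sequence of curvature invariants. The first of them were computed by Lu \cite{Lu} and Engli\v{s} \cite{E}. Those of index greater than the dimension govern the logarithmic term of the Szeg\H{o} kernel of the associated disc bundle; see Lu-Tian \cite{LT} and, for recent work, \cite{EXX,PS}. It is natural to ask how far their vanishing determines the metric.

Let $g$ be a K\"ahler metric on a connected complex manifold $M$ of dimension $n$, with K\"ahler form $\omega=\ddc\Phi$. For $\alpha>0$ put
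\[
\HH_\alpha:=\Big\{f\in\mathrm{Hol}(M):\ \int_M|f|^2e^{-\alpha\Phi}\frac{\omega^n}{n!}<\infty\Big\},
\]
and let $K_\alpha$ be the reproducing kernel of $\HH_\alpha$. The Rawnsley $\varepsilon$-function is $\varepsilon_\alpha(x):=e^{-\alpha\Phi(x)}K_\alpha(x,x)$. Under suitable global hypotheses,
\begin{equation}\label{exp}
\varepsilon_\alpha\sim\sum_{j\ge0}a_j\,\alpha^{n-j}\qquad(\alpha\to\infty).
\end{equation}
The $a_j$ are universal polynomials in the curvature tensor $R$ and its covariant derivatives, so they are defined for every K\"ahler metric. For a Ricci-flat metric,
\begin{equation}\label{a2}
a_0=1,\qquad a_1=0,\qquad a_2=\tfrac1{24}|R|^2 .
\end{equation}

Let $\C\PP^\infty=\PP(\ell^2)$ carry the Fubini-Study metric with potential $\log\|x\|^2$. The metric $g$ is \emph{projectively induced} if every point of $M$ has a neighbourhood that admits a holomorphic isometric immersion into $\C\PP^\infty$. It is \emph{stable-projectively induced} if $cg$ is projectively induced for all $c$ in a neighbourhood of $1$. The flat metric has both properties, and all its coefficients $a_j$ with $j\ge1$ vanish. Loi, Salis and Zuddas \cite{LSZ} proposed the following converses. Neither assumes completeness.

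\begin{Conjecture}\label{C1}
Every projectively induced Ricci-flat K\"ahler metric is flat.
\end{Conjecture}

\begin{Conjecture}\label{C2}
Every Ricci-flat K\"ahler metric in complex dimension $n$ with $a_{n+1}=0$ is flat.
\end{Conjecture}

They proved the following cases. Here a metric is called radial if it has a local potential that depends only on $|z|^2$.

\begin{Theorem}[Loi-Salis-Zuddas \cite{LSZ}]\label{T:LSZ}
Let $g$ be a Ricci-flat K\"ahler metric.

{\rm(i)} If $g$ is radial and stable-projectively induced, then $g$ is flat.

{\rm(ii)} If $n=2$, $a_3=0$, and $g$ is either radial or complete and ALE, then $g$ is flat.
\end{Theorem}

Conjecture \ref{C1} is also known for immersions into finite-dimensional projective spaces, by Hulin \cite{H2} in the compact case and by Arezzo-Li-Loi \cite{ALL} in general. It has been verified for certain multiples of the Taub-NUT, Calabi and Stenzel metrics \cite{LZZ1,LZZ2,Zed}. For recent work on the coefficients $a_j$ of Ricci-flat surfaces, see Cristofori \cite{Cr}.

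Our approach to Conjecture \ref{C2} comes from Feng and Tu \cite{FT}. They decomposed the weighted Bergman space of a Cartan-Hartogs domain under its symmetry group and expressed the resulting norms through the Hua polynomial. Expanding this polynomial in factorials then gave all the $a_j$ at once. We apply this method to cones over the compact duals of bounded symmetric domains.

Let $\Omega$ be an irreducible bounded symmetric domain of rank $r$, dimension $d$ and genus $p$. We also admit the bidisc, regarded as the Lie ball of dimension two. Let $Y\subset\C\PP^N$ be the compact dual of $\Omega$ in its minimal equivariant embedding, and let $M(\Omega)\subset\C^{N+1}\setminus\{0\}$ be the cone over $Y$. Put
\begin{equation}\label{metric}
n:=d+1,\qquad \mu_0:=\frac{p}{d+1},\qquad \Phi(x):=\|x\|^{2\mu_0}.
\end{equation}
The metric $g_\Omega$ on $M(\Omega)$ with potential $\Phi$ is the well-known Ricci-flat cone metric. We list three cases.

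(i) If $\Omega$ is the unit ball, then $M(\Omega)=\C^n\setminus\{0\}$, $\mu_0=1$, and $g_\Omega$ is flat.

(ii) If $\Omega$ is the ball of $r\times s$ matrices, then $M(\Omega)$ is the cone over a Grassmannian in its Pl\"ucker embedding, and $\mu_0=(r+s)/(rs+1)$.

(iii) If $\Omega$ is the Lie ball of dimension $n-1\ge2$, then $r=2$ and
\[
M(\Omega)=\{x\in\C^{n+1}\setminus\{0\}:\ x_0^2+\dots+x_n^2=0\},\qquad \mu_0=\frac{n-1}{n}.
\]

Let $\chi$ be the Hua polynomial of $\Omega$ (see \eqref{hua}), and write $(x)_j=x(x+1)\cdots(x+j-1)$. For $\mu>0$ define numbers $c_j(\mu)$ by
\begin{equation}\label{cj}
\chi(\mu x)=\mu^d\sum_{j=0}^dc_j(\mu)\,(x+1)_j .
\end{equation}

\begin{Theorem}\label{T:cone}
The coefficients of the Ricci-flat metric $g_\Omega$ are
\[
a_j=\frac{(-1)^j\,c_{d-j}(\mu_0)}{\Phi^{\,j}}\quad(0\le j\le n-1),\qquad a_j=0\quad(j\ge n).
\]
If $r\ge2$, then $(-1)^ja_j>0$ for $2\le j\le n-1$, and $g_\Omega$ is not flat. In particular, Conjecture \ref{C2} is false in every dimension $n\ge3$.
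\end{Theorem}

For quadric cones, the kernel formula behind this theorem is close to those of Gramchev-Loi \cite{GL} and Bommier-Hato-Engli\v{s}-Youssfi \cite{BEY}, who found finite expansions on the Kepler manifold. See also \cite{EU,EZ} for other symmetric spaces. What is added here is the application at the Ricci-flat exponent and the determination of all the signs.

Up to positive factors, the numbers $c_j(\mu)$ are also the coefficients in the formula for the Bergman kernel of the Cartan-Hartogs domain over $\Omega$. Wang, Yin, Zhang and Roos \cite{WYZR} conjectured the following description of their signs and proved it for the exceptional domains. The vanishing of $c_{d-1}$ and $c_{d-2}$ was analysed in \cite{FT} through the classification of symmetric domains. Our proof does not use the classification.

\begin{Theorem}\label{T:sign}
The numbers $c_0(\mu),\dots,c_d(\mu)$ are all positive if and only if $\mu<\mu_0$. Moreover $c_{d-1}(\mu_0)=0$, and if $r\ge2$ then $c_j(\mu_0)>0$ for all $j\ne d-1$.
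\end{Theorem}

For Conjecture \ref{C1}, note that Ricci-flatness is preserved by scaling. We prove the conjecture for all scalings outside a discrete set.

\begin{Theorem}\label{T:proj}
Let $g$ be a Ricci-flat K\"ahler metric that is not flat. Then there is $\kappa>0$ such that $cg$ is not projectively induced for any $c\notin\{\kappa,2\kappa,3\kappa,\dots\}$. In particular, every stable-projectively induced Ricci-flat K\"ahler metric is flat.
\end{Theorem}

This removes the radial hypothesis from Theorem \ref{T:LSZ}(i). No explicit kernel is available here, and we use instead the Monge-Amp\`ere equation satisfied by the kernel of the immersion. The first step extends to $\C\PP^\infty$, for Ricci-flat metrics, a continuation theorem that Hulin \cite{H1} proved for Einstein submanifolds of $\C\PP^N$.

Theorem \ref{T:proj} falls short of the full Conjecture \ref{C1}, since it does not exclude the discrete set of multiples. Also, the examples in Theorem \ref{T:cone} are incomplete and have dimension at least three. They do not decide Conjecture \ref{C2} for surfaces or for complete metrics.

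In Section 2 we compute the reproducing kernel of $\HH_\alpha$ on $M(\Omega)$, and in Section 3 we derive the expansion of its $\varepsilon$-function. Section 4 determines the signs and completes the proofs of Theorems \ref{T:cone} and \ref{T:sign}. Section 5, which is independent of the others, proves Theorem \ref{T:proj}.

\section{The reproducing kernel of $\HH_\alpha$ for $M(\Omega)$ with the metric $g_\Omega$}

Let $a,b$ be the characteristic multiplicities of $\Omega$; for the bidisc, $a=b=0$. Then
\[
d=\tfrac12r(r-1)a+rb+r,\qquad p=(r-1)a+b+2,
\]
and the Hua polynomial is
\begin{equation}\label{hua}
\chi(s)=\prod_{j=1}^r\Big(s+1+(j-1)\frac a2\Big)_{\ell_j},\qquad \ell_j:=p-1-(j-1)a .
\end{equation}
It is monic of degree $d=\ell_1+\dots+\ell_r$. The roots of its $j$-th factor form a progression of $\ell_j$ terms with difference $1$ and centre $-p/2$. Hence
\begin{equation}\label{sym}
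\chi(-p-s)=(-1)^d\chi(s).
\end{equation}

Let $L$ be the hyperplane bundle of $Y$. Then $M:=M(\Omega)$ is $L^{-1}$ with its zero section removed. Over the standard dense chart $\C^d\subset Y$ we use coordinates $(z,w)$ on $M$, with $w\ne0$ the fibre coordinate, and we write
\[
\|x\|^2=|w|^2h(z),\qquad \omega_Y:=\ddc\log h .
\]
We use the following standard facts (see \cite{FK,EZ}). The group of unitary symmetries of $Y$ is transitive, $K_Y=L^{-p}$, and
\begin{equation}\label{KE}
\det\Big(\frac{\partial^2\log h}{\partial z_i\partial\bar z_j}\Big)=C\,h^{-p}
\end{equation}
for a constant $C>0$. Also $H^0(Y,L^k)=0$ for $k<0$, and
\begin{equation}\label{dim}
\dim H^0(Y,L^k)=\frac{\chi(k)}{\chi(0)}\qquad(k\ge0).
\end{equation}
Comparing leading terms in the Riemann-Roch formula gives $\int_Y\omega_Y^d/d!=1/\chi(0)$.

In this section and the next we write $\mu=\mu_0$, so that $n\mu=p$.

\begin{Lemma}\label{L:vol}
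Let $\theta=\arg w$. The volume form of $g_\Omega$ is
\begin{equation}\label{vol}
\frac{\omega^n}{n!}=\mu^n\,\Phi^{n-1}\,d\Phi\wedge\frac{d\theta}{2\pi}\wedge\frac{\omega_Y^d}{d!}.
\end{equation}
It is a constant multiple of $\Theta\wedge\overline\Theta$, where $\Theta$ is a nowhere vanishing holomorphic $n$-form on $M$. In particular $g_\Omega$ is Ricci-flat. Moreover, $M$ admits a complete K\"ahler metric.
\end{Lemma}

\begin{proof}
Put $\psi=\log\|x\|^2$ and $\eta=\frac{\sqrt{-1}}{2\pi}\partial\psi\wedge\overline\partial\psi$. Since $\Phi=e^{\mu\psi}$, we have $\omega=\mu\Phi\,\omega_Y+\mu^2\Phi\,\eta$. This form is positive, and
\begin{equation}\label{vol2}
\frac{\omega^n}{n!}=\mu^{n+1}\Phi^n\,\frac{\sqrt{-1}}{2\pi}\frac{dw\wedge d\bar w}{|w|^2}\wedge\frac{\omega_Y^d}{d!}.
\end{equation}
Along a fibre,
\[
\frac{\sqrt{-1}}{2\pi}\frac{dw\wedge d\bar w}{|w|^2}=\frac{d\Phi}{\mu\Phi}\wedge\frac{d\theta}{2\pi},
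\]
which gives \eqref{vol}.

Since $\Phi^n=|w|^{2p}h^p$, formulas \eqref{KE} and \eqref{vol2} show that the volume form is a constant multiple of $\Theta\wedge\overline\Theta$ with $\Theta=d(w^p\,dz_1\wedge\dots\wedge dz_d)$. This form is defined and nonzero on all of $M$. Indeed, it is the pull-back of the canonical holomorphic volume form on the total space of $K_Y$ under the $p$-th power map $L^{-1}\to K_Y$, which is unramified off the zero section.

Finally, the form $(2+\arctan\psi)\,\omega_Y+(1+\psi^2)^{-1}\eta$ is closed and positive. It is complete because $\psi:M\to\mathbb R$ is proper and $\int(1+\psi^2)^{-1/2}d\psi$ diverges at both ends.
\end{proof}

\begin{Theorem}\label{T:kernel}
For every $\alpha>0$ and $x\in M$,
\begin{equation}\label{kernel}
K_\alpha(x,x)=\frac{\alpha^n}{\mu^n}\sum_{k=0}^\infty\frac{\chi(k)}{\Gamma(k/\mu+n)}\,\big(\alpha\Phi(x)\big)^{k/\mu}.
\end{equation}
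\end{Theorem}

\begin{proof}
A holomorphic function on $M$ has a Laurent expansion along the fibres. Its component of degree $k$ is the function $\hat\sigma$ associated with a section $\sigma\in H^0(Y,L^k)$, so only $k\ge0$ occurs. We have $|\hat\sigma|^2=|\sigma|^2\,\Phi^{k/\mu}$, where $|\sigma|$ is the pointwise norm of the section. Components of different degrees are orthogonal, because the weight is invariant under the circle action. By \eqref{vol},
\[
\int_M|\hat\sigma|^2e^{-\alpha\Phi}\frac{\omega^n}{n!}
=\frac{\mu^n\,\Gamma(k/\mu+n)}{\alpha^{k/\mu+n}}\int_Y|\sigma|^2\frac{\omega_Y^d}{d!}.
\]
Let $\{\sigma_i\}$ be an orthonormal basis of $H^0(Y,L^k)$ for the last integral. By homogeneity, $\sum_i|\sigma_i|^2$ is constant on $Y$. The constant is the dimension divided by the volume, which is $\chi(k)$ by \eqref{dim}. Summing over $k$ gives \eqref{kernel}.
\end{proof}

\section{The Rawnsley $\varepsilon$-function for $M(\Omega)$ with the metric $g_\Omega$}

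Since $g_\Omega$ is incomplete, we first justify reading the local invariants $a_j$ from the global kernel.

\begin{Lemma}\label{L:loc}
For $(M(\Omega),g_\Omega)$, the expansion \eqref{exp} holds at every point as $\alpha\to\infty$ through the integers.
\end{Lemma}

\begin{proof}
We use the following theorem of Hsiao and Marinescu \cite{HM}. Let $X$ be a complex manifold that admits a complete K\"ahler metric, and let $E$ be a Hermitian holomorphic line bundle on $X$ with positive curvature. Then the Bergman kernel of the $L^2$ holomorphic sections of $E^\alpha\otimes K_X$ has a full asymptotic expansion on the diagonal, uniformly on compact sets, and the coefficients are given by the universal local formulas. The complete metric is only auxiliary, since the $L^2$ norm of an $(n,0)$-form does not depend on it.

Take $X=M$, and let $E$ be the trivial bundle with the metric $e^{-\Phi}$. By Lemma \ref{L:vol}, the theorem applies. By the same lemma, multiplication by a constant multiple of $\Theta$ identifies $\HH_\alpha$ isometrically with the $L^2$ holomorphic sections of $E^\alpha\otimes K_M$. This identification is local, so the coefficients are the invariants $a_j$ of $g_\Omega$.
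\end{proof}

Recall the Mittag-Leffler function $E_{\gamma,\beta}(y)=\sum_{k\ge0}y^k/\Gamma(\gamma k+\beta)$. For fixed $\gamma,\beta>0$ there is $\delta>0$ such that
\begin{equation}\label{ML}
e^{-s}E_{\gamma,\beta}(s^\gamma)=\gamma^{-1}s^{1-\beta}+O(e^{-\delta s})\qquad(s\to+\infty);
\end{equation}
see \cite[Chapter 4]{GKMR}.

\begin{Theorem}\label{T:eps}
Put $s=\alpha\Phi(x)$ and $c_j=c_j(\mu_0)$. Then
\begin{equation}\label{eps}
\varepsilon_\alpha(x)=\frac{\alpha^n}{\mu}\sum_{j=0}^d(-1)^{d-j}c_j\;e^{-s}E_{1/\mu,\,n-j}(s^{1/\mu}).
\end{equation}
\end{Theorem}

\begin{proof}
By \eqref{sym}, the identity $p=n\mu$ and \eqref{cj}, we have for every $y$
\[
\chi(\mu y)=(-1)^d\chi\big(\mu(-n-y)\big)=\mu^d\sum_{j=0}^d(-1)^{d-j}c_j\prod_{i=1}^j(y+n-i).
\]
Taking $y=k/\mu$ gives
\[
\frac{\chi(k)}{\Gamma(k/\mu+n)}=\mu^d\sum_{j=0}^d\frac{(-1)^{d-j}c_j}{\Gamma(k/\mu+n-j)} .
\]
Substituting this into \eqref{kernel} proves \eqref{eps}.
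\end{proof}

\begin{Corollary}\label{C:coef}
For $g_\Omega$ we have $a_j=(-1)^jc_{d-j}(\mu_0)\,\Phi^{-j}$ when $0\le j\le d$, and $a_j=0$ when $j>d$.
\end{Corollary}

\begin{proof}
By \eqref{ML} and \eqref{eps}, there is $\delta>0$ such that, for fixed $x$,
\[
\varepsilon_\alpha(x)=\sum_{j=0}^d(-1)^jc_{d-j}\,\Phi(x)^{-j}\alpha^{n-j}+O\big(\alpha^ne^{-\delta\alpha\Phi(x)}\big).
\]
The result follows from Lemma \ref{L:loc} and the uniqueness of asymptotic expansions.
\end{proof}

\begin{Remark}
For the three-dimensional quadric cone, $\chi(s)=(s+1)^2$ and $\mu_0=2/3$. Since $(x+\frac32)^2=(x+1)_2+\frac14$, we obtain
\[
\varepsilon_\alpha=\alpha^3+\frac{\alpha}{4\Phi^2}+O(\alpha^{-\infty}).
\]
Thus $|R|^2=6/\Phi^2$ by \eqref{a2}, while $a_j=0$ for all $j\ge3$. This is the simplest counterexample to Conjecture \ref{C2}.
\end{Remark}

\section{The proofs of Theorems \ref{T:cone} and \ref{T:sign}}

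For $\beta=(\beta_1,\dots,\beta_d)\in\mathbb R^d$ define $C_j(\beta)$ by
\[
\prod_{i=1}^d(x+\beta_i)=\sum_{j\ge0}C_j(\beta)\,(x+1)_j .
\]
Thus $C_d=1$ and $C_j=0$ for $j>d$. We allow $d=0$, with $C_0=1$. Let $P_d$ be the set of all $\beta$ such that
\begin{equation}\label{major}
\sum_{i\in I}\beta_i\ge\frac{|I|(|I|+1)}2\qquad\text{for every nonempty }I\subset\{1,\dots,d\}.
\end{equation}

\begin{Lemma}\label{L:major}
Let $\beta\in P_d$.

{\rm(i)} $C_j(\beta)\ge0$ for all $j$.

{\rm(ii)} If all the inequalities \eqref{major} are strict, then $C_j(\beta)>0$ for $0\le j\le d$.

{\rm(iii)} If \eqref{major} is strict for all proper subsets $I$, then $C_j(\beta)>0$ for $0\le j\le d-2$.
\end{Lemma}

\begin{proof}
Write $\beta^i$ and $\beta^{il}$ for the vectors obtained by deleting one or two entries of $\beta$. They lie in $P_{d-1}$ and $P_{d-2}$. Consider two moves, both of which preserve $P_d$.

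(A) Increase an entry $\beta_i$. This adds to $C_j$ a positive multiple of $C_j(\beta^i)$.

(B) Move two entries $\beta_i,\beta_l$ closer together while keeping their sum fixed. This increases $(x+\beta_i)(x+\beta_l)$ by a positive constant, so it adds to $C_j$ a positive multiple of $C_j(\beta^{il})$.

Condition \eqref{major} says that $\beta$ is weakly supermajorized by $(1,\dots,d)$. Hence $\beta$ is entrywise at least a vector majorized by $(1,\dots,d)$. By the Hardy-Littlewood-P\'olya lemma, $\beta$ is therefore obtained from $(1,\dots,d)$ by finitely many moves and permutations; see \cite[2.B.1 and 5.A.9]{MO}. Since $C_j(1,\dots,d)=\delta_{jd}$, part (i) follows by induction on $d$.

In case (ii), $\beta$ is obtained from a nearby point of $P_d$ by move (A) in the first entry. By (i), $C_j(\beta)$ is at least a positive multiple of $C_j(\beta^1)$. The latter is positive for $j\le d-1$ by induction, and $C_d=1$.

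In case (iii), with $d\ge2$, $\beta$ is obtained from a nearby point of $P_d$ by move (B) in the first two entries. By (i), $C_j(\beta)$ is at least a positive multiple of $C_j(\beta^{12})$. The latter is positive for $j\le d-2$ by (ii).
\end{proof}

\begin{proof}[The proof of Theorem \ref{T:sign}]
Write $\chi(s)=\prod_{i=1}^d(s+\rho_i)$. Then $c_j(\mu)=C_j(\rho/\mu)$. The $\rho_i$ have mean $p/2$, so
\begin{equation}\label{cd1}
c_{d-1}(\mu)=\sum_i\frac{\rho_i}{\mu}-\frac{d(d+1)}2=\frac{d(d+1)}2\Big(\frac{\mu_0}\mu-1\Big).
\end{equation}

The $\rho_i$ form $r$ progressions with difference $1$ and centre $p/2$, of lengths $\ell_j\le p-1$. Let $I$ have $m\ge1$ elements, of which $m_j$ belong to the $j$-th progression. Then
\[
\sum_{i\in I}\rho_i\ge\sum_{j=1}^r\frac{m_j(p-\ell_j+m_j)}2=\frac{pm}2-\frac12\sum_{j=1}^rm_j(\ell_j-m_j).
\]
Put $x_j=m_j/\ell_j$. By the concavity of $x(1-x)$,
\[
\sum_jm_j(\ell_j-m_j)\le(p-1)\sum_j\ell_jx_j(1-x_j)\le\frac{p-1}{d}\,m(d-m).
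\]
Since $d\ge\ell_1=p-1$, we have $(p-1)/d\le p/(d+1)$, with strict inequality when $r\ge2$. Therefore
\[
\sum_{i\in I}\rho_i\ge\frac{pm}2-\frac{p\,m(d-m)}{2(d+1)}=\mu_0\,\frac{m(m+1)}2,
\]
and the inequality is strict if $r\ge2$ and $m<d$.

For $\mu<\mu_0$, Lemma \ref{L:major}(ii) shows that all $c_j(\mu)$ are positive. For $\mu\ge\mu_0$, formula \eqref{cd1} gives $c_{d-1}(\mu)\le0$, with equality at $\mu_0$. For $\mu=\mu_0$ and $r\ge2$, Lemma \ref{L:major}(iii) and $c_d=1$ give the remaining assertion.
\end{proof}

\begin{proof}[The proof of Theorem \ref{T:cone}]
The metric is Ricci-flat by Lemma \ref{L:vol}. The formula for $a_j$ is Corollary \ref{C:coef}, and the signs follow from Theorem \ref{T:sign}. If $r\ge2$, then $d\ge2$ and $a_2>0$, so $g_\Omega$ is not flat by \eqref{a2}. Nevertheless $a_{n+1}=0$. The quadric cones provide such an example for every $n\ge3$.
\end{proof}

\section{The proof of Theorem \ref{T:proj}}

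Ricci-flat K\"ahler metrics are real analytic. We use the following results of Calabi \cite{Cal}; see also \cite{LZ}. If a connected real analytic K\"ahler manifold admits a holomorphic isometric immersion into $\C\PP^\infty$ near one point, then it does so near every point. If it is also simply connected, then it admits a global one. Moreover, if $F$ is a local holomorphic lift to $\ell^2$ of such an immersion, then near the diagonal the function
\[
-\log\frac{|\langle F(z),F(w)\rangle|^2}{\|F(z)\|^2\|F(w)\|^2}
\]
is the diastasis of the metric. The diastasis depends only on the metric, and it is multiplied by $c$ when the metric is.

Consider a germ of an $n$-dimensional complex submanifold of $\C\PP^\infty$ at a point $w$. Choose orthonormal vectors $e_0,\dots,e_n$ such that $e_0$ represents $w$ and $e_0,\dots,e_n$ span the projective tangent space at $w$. For any local lift $F$, the functions
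\begin{equation}\label{boch}
\zeta_j^w=\frac{\langle F,e_j\rangle}{\langle F,e_0\rangle}\qquad(1\le j\le n)
\end{equation}
are the Bochner coordinates at $w$. In these coordinates the germ has the lift
\begin{equation}\label{graph}
F(\zeta)=e_0+\sum_{j=1}^n\zeta_je_j+f(\zeta),\qquad f\perp e_0,\dots,e_n,\qquad f=O(|\zeta|^2).
\end{equation}

\begin{Lemma}\label{L:radius}
Suppose that the induced metric is Ricci-flat. Then $\det(g_{i\bar j})=1$ in the Bochner coordinates. The Taylor series of the lift \eqref{graph} converges for $|\zeta|<1/n$, and there
\[
\|F(\zeta)\|\le(1-n|\zeta|)^{-1/n}.
\]
\end{Lemma}

\begin{proof}
Let $W=F\wedge\partial_1F\wedge\dots\wedge\partial_nF$. Computing the Gram determinant gives
\[
\|W\|^2=\|F\|^{2(n+1)}\det(g_{i\bar j}).
\]
Since the metric is Ricci-flat, $\det(g_{i\bar j})=|q|^2$ for a holomorphic function $q$ near $0$. By polarization,
\[
\langle W(\zeta),W(\eta)\rangle=\langle F(\zeta),F(\eta)\rangle^{n+1}q(\zeta)\overline{q(\eta)} .
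\]
At $\eta=0$ both inner products equal $1$ by \eqref{graph}. Hence $q$ is a constant of modulus $1$. This proves the first assertion, and it gives $\|W\|=\|F^{\otimes(n+1)}\|$ near $0$.

Let a subscript $k$ denote the homogeneous part of degree $k$, and put $m_k=\sup_{|\zeta|=1}\|F_k(\zeta)\|$. Then $m_0=m_1=1$. Comparing the terms of bidegree $(k,k)$ in $\|W\|^2=\|F^{\otimes(n+1)}\|^2$, we find for $|\zeta|=1$ that
\[
\|W_k(\zeta)\|=\big\|(F^{\otimes(n+1)})_k(\zeta)\big\|\le\sum_{k_0+\dots+k_n=k}m_{k_0}\cdots m_{k_n}.
\]
On the other hand, $W$ has the mutually orthogonal components
\[
e_0\wedge\dots\wedge e_{j-1}\wedge\partial_jf\wedge e_{j+1}\wedge\dots\wedge e_n\qquad(1\le j\le n).
\]
Thus, by Euler's identity, for $k\ge1$ and $|\zeta|=1$,
\[
(k+1)\|f_{k+1}(\zeta)\|\le\Big(\sum_j\|\partial_jf_{k+1}(\zeta)\|^2\Big)^{1/2}\le\|W_k(\zeta)\|.
\]
It follows that
\[
(k+1)\,m_{k+1}\le\sum_{k_0+\dots+k_n=k}m_{k_0}\cdots m_{k_n}\qquad(k\ge0).
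\]
By induction, $m_k$ is at most the $k$-th Taylor coefficient of the solution of $A'=A^{n+1}$, $A(0)=1$. This solution is $A(t)=(1-nt)^{-1/n}$.
\end{proof}

\begin{Theorem}\label{T:complete}
Every germ of a projectively induced Ricci-flat K\"ahler metric is the germ of a complete, simply connected, Ricci-flat K\"ahler manifold $\widehat M$ that admits a holomorphic isometric immersion into $\C\PP^\infty$.
\end{Theorem}

\begin{proof}
Consider the set of all germs of $n$-dimensional complex submanifolds of $\C\PP^\infty$ whose induced metric is Ricci-flat. Give it the topology in which the germs of any one submanifold form an open set. By the identity theorem this topology is Hausdorff. The connected component $X$ of the given germ is then a Ricci-flat K\"ahler manifold, immersed isometrically in $\C\PP^\infty$.

By Lemma \ref{L:radius}, every germ in $X$ extends to a graph over the ball $|\zeta|<1/n$. This graph is Ricci-flat by analyticity, so it is a chart of $X$. On $|\zeta|\le1/(2n)$ we have $\|F\|\le2$. The component of $F\wedge dF(v)$ along $e_0\wedge e_j$ is $v_j$, so a tangent vector $v$ there has length
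\[
\frac{\|F\wedge dF(v)\|}{\|F\|^2}\ge\frac{|v|}4 .
\]
Hence the open metric ball of radius $1/(8n)$ about any point of $X$ lies in a compact set, and $X$ is complete. Let $\widehat M$ be its universal cover.
\end{proof}

For the immersion of Theorem \ref{T:complete}, put
\[
u(z,w):=\frac{|\langle F(z),F(w)\rangle|^2}{\|F(z)\|^2\|F(w)\|^2}.
\]
This does not depend on the local lifts. It is a real analytic function on $\widehat M\times\widehat M$ with values in $[0,1]$.

\begin{Theorem}\label{T:liouville}
If $u$ has no zeros, then $\widehat M$ is flat.
\end{Theorem}

\begin{proof}
We normalize the Riemannian metric so that $g_{i\bar j}=\delta_{ij}$ is the Euclidean metric, and write $C$ for constants that depend only on $n$.

\emph{Step 1: growth of the diastasis.} The function $D=-\log u$ is smooth and nonnegative, and it vanishes on the diagonal. For fixed $z$, the function $D(z,\cdot)$ is a global K\"ahler potential, so $\Delta_wD=4n$. Therefore $v(w,t)=D(z,w)+4nt$ is a positive solution of the heat equation for $t>0$.

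On a complete manifold of real dimension $2n$ with nonnegative Ricci curvature, every positive solution satisfies the Li-Yau inequality \cite{LY}
\[
\frac{|\nabla v|^2}{v^2}-\frac{v_t}{v}\le\frac nt .
\]
At a point where $D>0$, the choice $t=D/(4n)$ gives
\[
|\nabla_wD|^2\le(8n+16n^2)\,D .
\]
This also holds where $D=0$, since such a point is a minimum. Hence $\sqrt D$ is $C$-Lipschitz in $w$. As $D(z,z)=0$, we obtain $\sqrt{D(z,w)}\le C\operatorname{dist}(z,w)$, and so
\begin{equation}\label{lin}
|\nabla_wD(z,w)|\le C\operatorname{dist}(z,w).
\end{equation}

\emph{Step 2: the Bochner coordinates are global.} Since $u$ has no zeros, the functions \eqref{boch} define a holomorphic map $\zeta^w:\widehat M\to\C^n$ for every $w$. Let $\eta$ denote the Bochner coordinates of the second variable, centred at $w$. By \eqref{graph},
\begin{equation}\label{zetaD}
\zeta^w_j(z)=-\frac{\partial D}{\partial\bar\eta_j}(z,w).
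\end{equation}
Thus \eqref{lin} gives $|\zeta^w(z)|\le C\operatorname{dist}(z,w)$.

The Cheng-Yau estimate \cite{CY} states that a harmonic function $\phi$ on $\widehat M$ satisfies $\sup_{B_R}|\nabla\phi|\le CR^{-1}\sup_{B_{2R}}|\phi|$ on concentric balls. Apply it to the real and imaginary parts of $\zeta^w_j$ and let $R\to\infty$. This gives
\begin{equation}\label{dzeta}
\|d\zeta^w\|\le C\quad\text{on }\widehat M,\text{ uniformly in }w.
\end{equation}
By Lemma \ref{L:radius}, the Jacobian determinant of $\zeta^w$ with respect to unitary frames has modulus $1$ near $w$. By analyticity this holds on all of $\widehat M$. Together with \eqref{dzeta}, it shows that the pull-back of the Euclidean metric by $\zeta^w$ is uniformly equivalent to $g$, and hence complete. So $\zeta^w$ is a covering of $\C^n$, and therefore a biholomorphism.

\emph{Step 3: conclusion.} Identify $\widehat M$ with $\C^n$ by one of the maps $\zeta^w$. The functions
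\[
A_{i\bar j}(z,w):=-\frac{\partial^2D}{\partial z_i\partial\bar w_j}=\frac{\partial^2}{\partial z_i\partial\bar w_j}\log\langle F(z),F(w)\rangle
\]
are holomorphic in $(z,\bar w)\in\C^{2n}$. They are bounded, by \eqref{zetaD}, \eqref{dzeta} and the equivalence of $g$ with the Euclidean metric. By Liouville's theorem they are constant. Since $g_{i\bar j}(z)=A_{i\bar j}(z,z)$, the metric is flat.
\end{proof}

\begin{proof}[The proof of Theorem \ref{T:proj}]
If no multiple of $g$ is projectively induced, there is nothing to prove. Otherwise we rescale and assume that $g$ itself is projectively induced. Let $\widehat M$ be the extension of one of its germs given by Theorem \ref{T:complete}. By analyticity, $\widehat M$ is not flat. By Theorem \ref{T:liouville}, the zero set $S$ of $u$ is nonempty. It is a complex hypersurface in the product of $\widehat M$ with its conjugate manifold, so its complement is connected.

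Choose a holomorphic disc in this product, with parameter $\tau$, that meets $S$ only at $\tau=0$. On this disc $u$ is comparable to $|\tau|^{2m}$ near $0$, for a positive integer $m$.

Suppose that $cg$ is projectively induced. By Calabi's theorem, $(\widehat M,cg)$ admits a global holomorphic isometric immersion into $\C\PP^\infty$. Let $u_c$ be the corresponding real analytic function on $\widehat M\times\widehat M$. Comparing diastases gives $u_c=u^c$ near the diagonal. This identity extends to the complement of $S$ by analyticity, and then to $S$ by continuity.

On the chosen disc, $u_c$ is the squared modulus of a holomorphic function multiplied by a smooth positive function. Hence $cm$ is a positive integer. The theorem follows with $\kappa=1/m$.
\end{proof}

\begin{Remark}
The proof shows what a counterexample to Conjecture \ref{C1} would have to look like. It would extend to a complete manifold, and its image in $\C\PP^\infty$ would contain two orthogonal points. We have not been able to exclude such a manifold.
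\end{Remark}

\end{document}
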